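\documentclass[a4paper]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}
\usepackage[all]{xy}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\catc}{\mathbb{C}}
\newcommand{\intv}{\mathbb{I}}
\newcommand{\nat}{\mathbb{N}}
\newcommand{\el}{\mathrm{El}}
\newcommand{\Id}{\operatorname{Id}}
\newcommand{\hequiv}{\operatorname{Equiv}}
\newcommand{\refl}{\mathtt{refl}}
\newcommand{\ua}{\mathtt{ua}}
\newcommand{\yo}{\mathbf{y}}
\newcommand{\llpo}{\mathbf{LLPO}}
\newcommand{\wlpo}{\mathbf{WLPO}}

\title[Obstructions to Topological Models of Univalence]
  {Obstructions to Topological Models of Univalent Type Theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

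\begin{abstract}
  We show that two natural ways of interpreting univalent type theory
  with real paths are impossible.

  First, no Orton-Pitts style model on the real interval in
  Johnstone's topological topos, or in condensed sets, has a univalent
  universe containing the natural numbers. This holds for every choice
  of cofibrations and every construction of the universe, and also in
  any topos whose Dedekind reals are linearly ordered.

  Second, no full subcategory of topological spaces containing the
  interval carries a model of univalent type theory in which the
  booleans and natural numbers are discrete and identified terms are
  joined by paths. Nothing is assumed about the fibrations. For
  quasi-topological spaces our methods rule out pointed univalence,
  and univalence combined with excluded middle.
\end{abstract}

\maketitle

\section{Introduction}

Homotopy type theory is usually explained by saying that a type is a
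space, a term is a continuous map, and an identification is a path
parametrised by $[0,1]$. The standard models of univalence
\cite{kl,cchm,shulman} are instead built from simplicial or cubical
objects. One can ask whether the explanation is literally correct.
Following Awodey and Warren \cite{aw}, Van den Berg and Garner
\cite{vdbg} interpreted identity types in topological spaces. There
are two obvious ways to try to add dependent products and a univalent
universe.

One is to enlarge the category of spaces to a topos, such as
Johnstone's topological topos \cite{johnstone} or condensed sets
\cite{scholze}, and to repeat the cubical construction there. The real
interval has connections, as Spitters used in \cite{spitters}, and the
methods of Orton and Pitts \cite{op} supply dependent sums, dependent
products and identity types. The difficulty is the universe, since the
construction of Licata, Orton, Pitts and Spitters \cite{lops} needs a
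tiny interval. Swan has found two obstacles. In \cite{swandef} he
showed that for certain intervals Kan fibration structures are not
definable. This blocks the usual construction, but he notes that it is
unclear whether universes require definability. In \cite{swansep} he
excluded two particular kinds of universe for the real interval in the
Kleene-Vesley topos, by deriving the lesser limited principle of
omniscience, $\llpo$. That gives no contradiction in the topological
topos, where $\llpo$ is true.

The other way is to shrink the category, for instance to compactly
generated or $\Delta$-generated spaces, and to choose a good class of
fibrations. Categories of spaces are known to have poor closure
properties \cite{herrlich,nw}. However, type theory only needs
dependent products along its own display maps, and only with a
universal property relative to the chosen subcategory. So the failure
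of local cartesian closure does not decide the matter.

We prove that neither approach can succeed (theorems \ref{thm:op} and
\ref{thm:top}). In contrast to the earlier obstacles, we do not restrict
how the universe is built. The proofs use two techniques.
\begin{enumerate}
\item A univalent universe lets us extend a code along a cofibration
  while keeping it \emph{strictly} unchanged where it was given. This
  is the main idea of \cite{swansep}, where the code extended is that
  of the unit type. We use it to paste codes on the even and odd parts
  of a subdivided interval, obtaining a path from an inhabited type to
  an empty one.
\item In a category of spaces, definitional equality can be checked on
  points. This plays the part of $\neg\neg$-separation in
  \cite{swansep}, and the argument again passes through a principle of
  omniscience. Here topology forces the principle to hold, while
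  univalence forces it to fail.
\end{enumerate}

Some other ingredients have known sources. That univalence yields
descent is standard in homotopy type theory. Lemma \ref{lem:dichotomy}
is a version of Grilliot's trick \cite{grilliot}. Lemma
\ref{lem:notcont} is related to the appearance of non-topological
limit spaces at dependent types \cite{nw}. Lemma \ref{lem:monodromy}
adapts the infinite concatenations that obstruct unique path lifting
in generalised covering theory \cite{fz}.

\section{General Set Up}

The metatheory is classical. We write $I$ for $[0,1]$ and $S$ for the
one point compactification $\nat \cup \{\infty\}$.

\subsection{Orton-Pitts Style Models}

Let $\catc$ be a locally cartesian closed category with finite
colimits and a natural number object, in which there is no map
$1 \to 0$. Fix an interval $\delta_0, \delta_1 \colon 1 \to \intv$ and
a class of monomorphisms called \emph{cofibrations}. We require that
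cofibrations are stable under pullback, and that $\delta_0$ and
$0 \to 1$ are cofibrations. These assumptions are weaker than those of
\cite{op} and \cite[Section 2]{swansep}, apart from our use of a
natural number object.

A \emph{trivial fibration} is a map with the right lifting property
against cofibrations. A \emph{fibration} is a map with the right
lifting property against the pushout products
$\delta_i \hat\times m$, for $i = 0,1$ and $m$ a cofibration. Taking
$m$ to be $0 \to 1$ shows that fibrations lift against $\delta_1$.

\begin{definition}
  Given $\el \colon \tilde U \to U$, a map is \emph{small} if it is a
  pullback of $\el$. We call $\el$ a \emph{universe} if it is a
  fibration, small maps are closed under composition, and the maps
  from $0$, $1$ and $\nat$ to $1$ are small. It is \emph{univalent} if
  the first projection
  $\Sigma_{X : U} \Sigma_{Y : U} \hequiv(X,Y) \to U$ is a trivial
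  fibration.
\end{definition}

In an Orton-Pitts model the last condition expresses the univalence
axiom; see \cite[Section 4]{swansep}. The only property of $\hequiv$
that we use is that isomorphisms are equivalences. That is, given
$\chi, \psi \colon A \to U$, an isomorphism
$\chi^* \tilde U \cong \psi^* \tilde U$ over $A$ yields a lift of
$\langle \chi, \psi \rangle$ to
$\Sigma_{X : U} \Sigma_{Y : U} \hequiv(X,Y)$.

\begin{definition}
  \label{def:real}
  We call $\intv$ a \emph{linear real interval} in either of the
  following cases, with $\delta_0$ and $\delta_1$ the usual endpoints.
  \begin{enumerate}
  \item \label{external} $\catc$ has countable coproducts, and
    $\intv = \yo I$ for a functor $\yo$ from compact metrisable spaces
    to $\catc$ with the following properties. It preserves finite
    limits and the initial object. Whenever $K$ is the union of closed
    subspaces $K_0$ and $K_1$, the inclusions exhibit $\yo K$ as the
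    pushout of $\yo K_0 \leftarrow \yo(K_0 \cap K_1) \to \yo K_1$.
  \item \label{internal} $\catc$ is a topos, $\intv$ is its Dedekind
    unit interval, and its Dedekind reals satisfy
    $\forall x\, (x \leq 0 \vee x \geq 0)$.
  \end{enumerate}
\end{definition}

The pushout condition in case \ref{external} is the pasting lemma of
elementary topology. It holds in the topological topos, in light
condensed sets, and in condensed sets with a cardinal bound. In each
of these, finite closed covers become jointly epimorphic, and in a
topos the union of two subobjects is their pushout over the
intersection.

\subsection{Models in Spaces}

A \emph{quasi-topological space} \cite{spanier} is a set $X$ with, for
each compact metrisable $K$, a set of functions $K \to X$ called
\emph{plots}. Constant functions are plots, and plots are closed under
precomposition with continuous maps and under finite disjoint unions
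of domains. Finally, a function is a plot if its composite with some
continuous surjection of compact metrisable spaces is a plot. A map is
\emph{continuous} if it preserves plots. (Spanier allows all compact
Hausdorff $K$, which makes no difference to our proofs.)

By \emph{spaces} we mean either topological spaces or
quasi-topological spaces. In both cases we have the following
principle. Define
\[
  q \colon S \times I \to I, \qquad
  q(n,t) = 1 - 2^{-n} + t\,2^{-n-1}, \qquad q(\infty,t) = 1 .
\]
This map identifies $(n,1)$ with $(n+1,0)$, collapses
$\{\infty\} \times I$, and makes no other identifications.

\begin{proposition}
  \label{prop:concat}
  A function $f$ from $I$ to a space is continuous if $f \circ q$ is.
\end{proposition}

\begin{proof}
  The map $q$ is a continuous surjection between compact metrisable
  spaces, and in particular a quotient map.
\end{proof}

We consider type theory with $\Pi$, $\Sigma$ and identity types and
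the types $0$, $1$, $2$ and $\nat$, with the rules of \cite{hottbook}.
In this setting a \emph{universe} is a Tarski universe closed under
these type formers, and it is \emph{univalent} if the univalence axiom
has a term. We identify a closed type with the context consisting of
that type alone.

\begin{definition}
  \label{def:model}
  A \emph{model in spaces} is a category with families \cite{dybjer}
  supporting these type formers and satisfying the following.
  \begin{enumerate}
  \item Its category of contexts is a full subcategory of spaces
    containing $I$.
  \item The types $2$ and $\nat$ are the discrete spaces $\{0,1\}$ and
    $\nat$, with the usual constructors.
  \item \label{idpath} If $a$ and $b$ are closed terms of a closed
    type $A$, and $\Id_A(a,b)$ has a closed term, then there is a path
    $I \to A$ from $a$ to $b$.
  \end{enumerate}
\end{definition}

The empty context has exactly one point, since it receives exactly one
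map from $I$. So the closed terms of a closed type are its points,
which explains condition \ref{idpath}. More generally, given
$\sigma \colon \Delta \to \Gamma$, the terms of $A[\sigma]$ correspond
to the continuous lifts of $\sigma$ to $\Gamma.A$. We do not assume
that pullbacks of display maps carry the same topology as pullbacks of
spaces.

\begin{proposition}
  \label{prop:points}
  The following hold in every model in spaces.
  \begin{enumerate}
  \item \label{ext} Two closed terms of a $\Pi$-type are equal if they
    agree at every point of the domain.
  \item \label{disj} The types $\Id_2(0,1)$ and $\Id_2(1,0)$ have no
    points.
  \item \label{seq} Given a context $\Gamma$, a closed type $A$ and
    continuous maps $g_n \colon \Gamma \to A$ for $n \in \nat$, there
    is a continuous $g \colon \Gamma \to (\nat \to A)$ with
    $g(\gamma)(n) = g_n(\gamma)$.
  \end{enumerate}
\end{proposition}

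\begin{proof}
  For \ref{ext}, apply both terms to a variable. The resulting
  sections agree on points, so they are equal, and we conclude by the
  $\eta$-rule. Part \ref{disj} holds because $2$ has no path between
  its two points. For \ref{seq}, the projections from $\Gamma.\nat$ to
  $\Gamma$ and to the discrete space $\nat$ are continuous. Hence
  $(\gamma,n) \mapsto g_n(\gamma)$ is continuous on $\Gamma.\nat$. It
  is therefore a term, and we take $g$ to be its abstraction.
\end{proof}

Write $C$ for the type $\nat \to 2$. By proposition \ref{prop:points},
its points are exactly the binary sequences. For $n \in S$ let $e_n$
be the sequence with $e_n(k) = 1$ if and only if $k = n$. Thus
$e_\infty$ is constantly $0$. Put
\[
  Z(\alpha) := \Pi_{k : \nat} \Id_2(\alpha(k), 0).
\]
For a point $\alpha$ of $C$, the type $Z(\alpha)$ has a point if and
only if $\alpha = e_\infty$.

\begin{definition}
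  A model in spaces is \emph{continuous} if the function
  $e \colon S \to C$ is continuous. It is \emph{omniscient} if the
  function $E \colon C \to 2$ sending $e_\infty$ to $0$ and every
  other sequence to $1$ is continuous.
\end{definition}

\section{Pasting Types with Univalent Universes}

We begin with Orton-Pitts style models. The lifting problem in the
first lemma is that of \cite[Section 4]{swansep}, with an arbitrary
code in place of the unit type.

\begin{lemma}
  \label{lem:paste}
  Let $U$ be a univalent universe. Let $A_0$ and $A_1$ be subobjects
  of $B$ such that $A_0 \to B$ is a cofibration and $B$ is their
  pushout over $A_0 \cap A_1$. Let $X_0 \to A_0$ and $X_1 \to A_1$ be
  small maps that become isomorphic over $A_0 \cap A_1$. Then there is
  a fibration over $B$ whose pullback to $A_0$ is $X_0$.
\end{lemma}

\begin{proof}
  Choose classifying maps $\chi_i \colon A_i \to U$. The given
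  isomorphism provides the top map in the square below, whose $X$
  component is the restriction of $\chi_1$ and whose $Y$ component is
  the restriction of $\chi_0$.
  \[
    \xymatrix{
      A_0 \cap A_1 \ar[r] \ar[d] &
      \Sigma_{X : U} \Sigma_{Y : U} \hequiv(X,Y) \ar[d]^{\pi_X} \\
      A_1 \ar[r]_{\chi_1} \ar@{.>}[ur]|j & U }
  \]
  The left map is a pullback of $A_0 \to B$, and so a cofibration.
  Univalence gives a filler $j$. By the upper triangle,
  $\pi_Y \circ j$ and $\chi_0$ are equal on $A_0 \cap A_1$. They
  therefore induce a map $\chi \colon B \to U$ extending $\chi_0$, and
  we take the pullback of $\el$ along $\chi$.
\end{proof}

Call a map $X \to A$ \emph{enumerable} if it factors as
$X \to A \times \nat \to A$, where the first map is a pullback of a
coproduct inclusion $1 \to 1 + 1$ and the second is the projection.

\begin{lemma}
  \label{lem:enumsmall}
  Enumerable maps are small for every universe.
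\end{lemma}

\begin{proof}
  Codes for $1$ and $0$ give a map $1 + 1 \to U$. Since pullback
  preserves coproducts, this map classifies the coproduct inclusion.
  The projection is a pullback of $\nat \to 1$, and small maps
  compose.
\end{proof}

The proposition $t > 0$ does not define a fibration over the interval,
since it holds at only one endpoint. We now cover the interval by two
pieces, on each of which this proposition is enumerable.

\begin{lemma}
  \label{lem:zigzag}
  Let $\intv$ be a linear real interval. There are cofibrations
  $A_i \to \intv$ and enumerable maps $X_i \to A_i$, for $i = 0,1$,
  with the following properties.
  \begin{enumerate}
  \item $\intv$ is the pushout of $A_0$ and $A_1$ over $A_0 \cap A_1$.
  \item $X_0$ and $X_1$ become isomorphic over $A_0 \cap A_1$.
  \item Both endpoints factor through $A_0$. The fibre of $X_0$ is $0$
    over $\delta_0$ and is $1$ over $\delta_1$.
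  \end{enumerate}
\end{lemma}

\begin{proof}
  Consider first case \ref{external} of definition \ref{def:real}. Let
  $J_k = [2^{-k-1}, 2^{-k}]$ and define
  \[
    K_i := \{0\} \cup \bigcup_{k \equiv i} J_k, \qquad
    A_i := \yo K_i, \qquad
    X_i := \coprod_{k \equiv i} \yo J_k,
  \]
  where the congruences are modulo $2$. The sets $K_0$ and $K_1$ are
  closed and cover $I$, which gives the first property. Each $K_i$ is
  the zero set of the map $I \to I$ measuring the distance to $K_i$.
  Hence $A_i \to \intv$ is a pullback of $\delta_0$, and so a
  cofibration.

  For $k \equiv i$ the set $J_k$ is clopen in $K_i$, so its
  characteristic function gives a map $A_i \to \yo 2 \cong 1 + 1$. For
  the remaining $k$ take the characteristic function of the empty set.
  Together these define a map from
  $A_i \times \nat \cong \coprod_k A_i$ to $1 + 1$, which shows that
  $X_i \to A_i$ is enumerable.

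  We have $K_0 \cap K_1 = \{0\} \cup \{2^{-n} \mid n \geq 1\}$. Each
  point $2^{-n}$ with $n \geq 1$ lies in exactly one $J_k$ of each
  parity, and $0$ lies in none. Since pullback preserves coproducts,
  both $X_0$ and $X_1$ restrict to
  $\coprod_{n \geq 1} \yo\{2^{-n}\}$ over $A_0 \cap A_1$. Finally, $0$
  and $1$ belong to $K_0$, and $1$ lies in $J_0$ only. This gives the
  third property.

  In case \ref{internal} we argue in the internal logic. The Dedekind
  reals are Cauchy complete, so for $t \in \intv$ we can define
  \[
    w(t) := \sum_{k=0}^\infty (-1)^k
      \max\bigl(0, \min(t - 2^{-k-1},\, 2^{-k} - t)\bigr).
  \]
  We have $|w(t)| \leq 1$ and $w(0) = w(1) = 0$. Moreover
  $(-1)^k w(t) > 0$ whenever $2^{-k-1} < t < 2^{-k}$. Put
  \[
    A_i := \{ t \in \intv \mid (-1)^i w(t) \geq 0 \}, \qquad
    X_i := \{ t \in A_i \mid t > 0 \}.
  \]
  The subobject $A_i$ is the zero set of
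  $t \mapsto \max(0, (-1)^{i+1} w(t))$, and so its inclusion is a
  cofibration. Linearity gives $A_0 \cup A_1 = \intv$, and hence the
  first property. The second and third are immediate.

  It remains to check that $X_i \to A_i$ is enumerable. Let
  $t \in A_i$ and $k \not\equiv i$. Since $t$ is located, either
  $t > 2^{-k-1}$ or $t < 2^{-k}$. These cannot both hold, as we would
  then have $(-1)^i w(t) < 0$. So the statement $t > 2^{-k-1}$ is
  decidable. It follows that ``$k$ is the least number with
  $k \not\equiv i$ and $t > 2^{-k-1}$'' defines a complemented
  subobject of $A_i \times \nat$. Such a $k$ is unique, and it exists
  exactly when $t > 0$. This subobject is therefore isomorphic to
  $X_i$ over $A_i$.
\end{proof}

We next give a version of the argument for models in spaces, where
there are no cofibrations. Strict agreement is now needed only at the
limit point, and a computation rule can supply it. Following Kapulkin
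and Li \cite{kapli}, a univalent universe is \emph{pointed univalent}
if the map $\ua \colon \hequiv(X,Y) \to \Id_U(X,Y)$ sends the identity
equivalence to $\refl$ definitionally.

\begin{definition}
  \label{def:realpaths}
  A universe $U$ in a model in spaces \emph{has real paths} if the
  following hold.
  \begin{enumerate}
  \item Writing $\Theta$ for the context $(X, Y : U,\ p : \Id_U(X,Y))$,
    there is a continuous map $\ell \colon \Theta \times I \to U$ with
    $\ell(p,0) = X$, $\ell(p,1) = Y$ and $\ell(\refl_X,t) = X$.
  \item If there is a path from $X$ to $Y$ in $U$ and $\el(X)$ has a
    point, then so does $\el(Y)$.
  \end{enumerate}
\end{definition}

For example, these conditions hold if $\Id_U$ is given by ordinary
paths or by Moore paths, and $U.\el \to U$ has path lifting.

\begin{lemma}
  \label{lem:pointed}
  A continuous model in spaces has no pointed univalent universe with
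  real paths.
\end{lemma}

\begin{proof}
  Suppose $U$ is such a universe. For $\alpha : C$, let
  $P(\alpha) : U$ be the code of $\Sigma_{k : \nat} \Id_2(\alpha(k),1)$,
  and let $\alpha^+$ be the result of prefixing $0$ to $\alpha$. The
  map $(k,h) \mapsto (k+1,h)$ is provably an equivalence, so we have a
  term $w(\alpha)$ of $\hequiv(P(\alpha), P(\alpha^+))$.

  In each of the usual definitions, an equivalence between two types
  is a tuple of functions, each having one of the two types as its
  domain. We take $w(\alpha)$ to be written as such a tuple. Now
  $e_\infty^+ = e_\infty$, and $\el(P(e_\infty))$ has no points.
  Applying part \ref{ext} of proposition \ref{prop:points} to each
  component in turn, we see that $w(e_\infty)$ is the identity
  equivalence.

  Since the model is continuous, we have a continuous map
  \[
    H \colon S \times I \to U, \qquad H(n,t) := \ell(\ua(w(e_n)), t).
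  \]
  For finite $n$ we have $H(n,1) = P(e_{n+1}) = H(n+1,0)$. By pointed
  univalence, $H(\infty,t) = P(e_\infty)$ for every $t$. So $H$
  factors through $q$, and proposition \ref{prop:concat} gives a path
  from $P(e_0)$ to $P(e_\infty)$. The first of these types has a point
  and the second does not, contrary to definition
  \ref{def:realpaths}.
\end{proof}

\section{Omniscience in Categories of Spaces}

The topology of $C$ depends on the category of contexts. For example,
the exponential $2^\nat$ is Cantor space in compactly generated
spaces, but is discrete in $\Delta$-generated spaces. We first show
that for our purposes these are the only two kinds of behaviour.

\begin{lemma}
  \label{lem:dichotomy}
  Every model in spaces is continuous or omniscient.
\end{lemma}

\begin{proof}
  Define $\nu \colon C \to S$ by sending $\alpha$ to the least $k$
  with $\alpha(k) = 1$, or to $\infty$ if there is none. The
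  evaluation maps $C \to 2$ are continuous, and so $\nu$ is
  continuous.

  Let $h \colon \nat \to \nat$ be monotone and unbounded, and extend
  it to $S$ by $h(\infty) = \infty$. We claim that the function
  $h^\sharp := e \circ h \circ \nu$ from $C$ to $C$ is continuous.
  Choose $b \colon \nat \to \nat$ such that $h(j) > m$ whenever
  $j \geq b(m)$. Both $h$ and $b$ are terms, since $\nat$ is discrete.
  We have $h^\sharp(\alpha)(m) = 1$ exactly when there is $j < b(m)$
  such that $h(j) = m$ and $j$ is least with $\alpha(j) = 1$. This
  bounded search is definable by recursion, so $h^\sharp$ is a term,
  which proves the claim.

  Suppose that the spaces are topological and that $e$ is not
  continuous. Then there are an open neighbourhood $O$ of $e_\infty$
  and a strictly increasing $h$ with $e_{h(n)} \notin O$ for all
  finite $n$. The preimage of $O$ under $h^\sharp$ is $\{e_\infty\}$,
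  which is therefore open. Its complement $\nu^{-1}(\nat)$ is also
  open, so $E$ is continuous.

  Suppose that the spaces are quasi-topological and that $E$ is not
  continuous. Then there is a plot $p \colon K \to C$ such that
  $E \circ p$ is not locally constant. The continuous map
  $\nu \circ p$ must take infinitely many finite values
  $v_0 < v_1 < \cdots$, since otherwise the preimage of $\infty$ would
  be clopen. By compactness it also takes the value $\infty$. Let
  $h(j)$ be the least $n$ with $v_n \geq j$. Then
  $h \circ \nu \circ p \colon K \to S$ is a continuous surjection, and
  its composite with $e$ is the plot $h^\sharp \circ p$. Hence $e$ is
  a plot.
\end{proof}

The next lemma separates topological spaces from quasi-topological
ones. It uses the fact that in a topological space the limits of a
fixed sequence form a closed set.

\begin{lemma}
  \label{lem:notcont}
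  No model in topological spaces is continuous.
\end{lemma}

\begin{proof}
  Suppose that $e_n$ converges to $e_\infty$ in $C$. Define a context
  $\Gamma$, a type $Q$ over it, and an extended context $D$ by
  \[
    \Gamma := (\alpha : C,\ y : Z(\alpha) \to C), \qquad
    Q := \Pi_{h : Z(\alpha)} Z(y(h)), \qquad
    D := \Gamma.(Q \to 2).
  \]
  For $i = 0,1$ and $\alpha, \beta : C$, put
  \[
    d_i(\alpha,\beta) := (\alpha,\ \lambda h.\beta,\ \lambda r.i).
  \]
  These are substitutions into $D$, and so are continuous in each
  variable. Part \ref{ext} of proposition \ref{prop:points} gives two
  equalities.
  \begin{enumerate}
  \item For finite $n$, the type $Z(e_n)$ has no points. Hence
    $d_0(e_n,\beta)$ does not depend on $\beta$. Call this point $x_n$.
  \item For finite $m$, the type $Q(e_\infty, \lambda h.e_m)$ has no
    points, since $Z(e_\infty)$ has a point and $Z(e_m)$ does not.
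    Hence $d_0(e_\infty,e_m) = d_1(e_\infty,e_m)$.
  \end{enumerate}

  Fix a finite $m$. By continuity in the first variable, the sequence
  $x_n = d_0(e_n,e_m)$ converges to $d_0(e_\infty,e_m)$, which equals
  $d_1(e_\infty,e_m)$. By continuity in the second variable, these
  limits converge, as $m$ tends to infinity, to
  $x_\infty := d_1(e_\infty,e_\infty)$. So any open neighbourhood of
  $x_\infty$ contains a limit of the sequence $(x_n)$, and hence
  contains all but finitely many $x_n$. Thus $x \colon S \to D$ is
  continuous.

  Let $\nu$ be as in the proof of lemma \ref{lem:dichotomy}. By
  fullness, $x \circ \nu \colon C \to D$ is a morphism of contexts.
  Checking on points, it lies over the substitution
  $\sigma \colon C \to \Gamma$ given by
  $\sigma(\alpha) = (e_{\nu(\alpha)}, \lambda h.e_\infty)$. It
  therefore corresponds to a term of $Q[\sigma] \to 2$ in context $C$.
  We apply this to the term $\lambda h.\lambda k.\refl$ of
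  $Q[\sigma]$. The result is a continuous map $C \to 2$ with value $0$
  at $e_n$ for each finite $n$ and value $1$ at $e_\infty$. This
  contradicts the convergence of $e_n$ to $e_\infty$.
\end{proof}

We now show that in an omniscient model a loop cannot exchange two
distinguishable elements of a fibre. The idea is to take countably
many copies of the loop and traverse them one after another. A
function that only sees the tail of a sequence is unaffected at every
finite stage, but must notice the change in the limit.

\begin{lemma}
  \label{lem:monodromy}
  In an omniscient model in spaces, let $B$ be a closed type and $F$ a
  type over $B$, and suppose we have a term
  \[
    x : B,\ u : F(x),\ v : F(x) \vdash d(x,u,v) : 2 .
  \]
  Let $\pi \colon I \to \Sigma_B F$ be a path from $(x_0,b_0)$ to
  $(x_0,b_1)$. If $d(x_0,b_0,b_0) = 0$, then $d(x_0,b_1,b_0) = 0$.
\end{lemma}

\begin{proof}
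  By fullness $E$ is a term. Hence so is
  \[
    T(\alpha) := E\bigl(\lambda n.\ 1 - E(\lambda k.\alpha(n+k))\bigr),
  \]
  which takes the value $1$ exactly on the sequences that are
  eventually $0$.

  Let $Y$ be the context
  $(x : \nat \to B,\ f : (\Pi_{n : \nat} F(x(n))) \to 2)$. For
  $z : \nat \to \Sigma_B F$, define
  \begin{align*}
    x_z &:= \lambda n.\mathrm{pr}_1(z(n)), \\
    b_z &:= \lambda n.\mathrm{pr}_2(z(n)), \\
    f_z &:= \lambda c.\,T\bigl(\lambda n.\,d(x_z(n), c(n), b_z(n))\bigr).
  \end{align*}
  The map $z \mapsto (x_z,f_z)$ is a substitution into $Y$, and so is
  continuous.

  Given a sequence $s \in I^\nat$, let $z$ be the point with
  $z(n) = \pi(s_n)$. We write $x_s$, $b_s$ and $f_s$ for the resulting
  closed terms, and put $\Phi(s) := (x_s,f_s)$. We make three
  observations, each using proposition \ref{prop:points}.
  \begin{enumerate}
  \item \label{obscont} If each coordinate of $s$ depends continuously
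    on a parameter in $I$, then so does $z$. In that case $x_s$, $b_s$
    and $f_s$ are terms in context $I$.
  \item \label{obsbase} If $s_n, s'_n \in \{0,1\}$ whenever
    $s_n \neq s'_n$, then $x_s = x_{s'}$. This is because both ends of
    $\pi$ have first component $x_0$.
  \item \label{obstail} If in addition $s$ and $s'$ differ in only
    finitely many places, then $\Phi(s) = \Phi(s')$. Indeed, for each
    point $c$ the two binary sequences passed to $T$ differ in only
    finitely many places, so $f_s(c) = f_{s'}(c)$.
  \end{enumerate}

  Define functions $s, s' \colon I \to I^\nat$ as follows, where $n$
  is finite and the entry depending on $t$ is in position $n$.
  \begin{align*}
    s(q(n,t)) &:= (1,\ldots,1,\ t,\ 0,0,\ldots), &
    s(1) &:= (1,1,\ldots), \\
    s'(q(n,t)) &:= (0,\ldots,0,\ \min(2t, 2-2t),\ 0,0,\ldots), &
    s'(1) &:= (0,0,\ldots).
  \end{align*}
  Every coordinate of $s$ and of $s'$ is continuous. Now define
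  $y \colon I \to Y$ by
  \[
    y(u) :=
    \begin{cases}
      \Phi(s(u)) & u < 1, \\
      \Phi(0,0,\ldots) & u = 1.
    \end{cases}
  \]
  For all $(n,t) \in S \times I$ we have
  \[
    y(q(n,t)) = \Phi\bigl(s'(q(n,t/2))\bigr).
  \]
  For finite $n$ this is observation \ref{obstail}, and for
  $n = \infty$ it holds by definition. The right hand side is
  continuous by observation \ref{obscont}. So $y$ is continuous by
  proposition \ref{prop:concat}.

  The first component of $y(u)$ is $x_{s(u)}$ for every $u$; at
  $u = 1$ this follows from observation \ref{obsbase}. Hence $y$
  corresponds to a term of type $(\Pi_n F(x_{s(u)}(n))) \to 2$ in
  context $I$. Applying it to the term $b_{s(u)}$ gives a continuous
  map $g \colon I \to 2$, which must be constant.

  At $u = 0$ every coordinate of $s(u)$ is $0$, so
  \[
    g(0) = T(\lambda n.\,d(x_0,b_0,b_0)) = 1.
  \]
  At $u = 1$ we apply $f_{(0,0,\ldots)}$ to the sequence that is
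  constantly $b_1$, so
  \[
    g(1) = T(\lambda n.\,d(x_0,b_1,b_0)).
  \]
  Since $g(1) = g(0) = 1$, we conclude that $d(x_0,b_1,b_0) = 0$.
\end{proof}

\begin{lemma}
  \label{lem:notomni}
  An omniscient model in spaces has no univalent universe.
\end{lemma}

\begin{proof}
  Suppose $U$ is univalent. We apply lemma \ref{lem:monodromy} to
  \[
    B := \Sigma_{X : U} (\el(X) \to \el(X) \to 2), \qquad
    F(X,r) := \el(X), \qquad d((X,r),u,v) := r\,u\,v .
  \]
  Given $p : \Id_U(X,Y)$, $r : \el(Y) \to \el(Y) \to 2$ and
  $b : \el(X)$, path induction gives an identification in $\Sigma_B F$
  between
  \[
    \bigl((X,\ \lambda u.\lambda v.\,r\,(p_* u)\,(p_* v)),\ b\bigr)
    \qquad\text{and}\qquad \bigl((Y,r),\ p_* b\bigr).
  \]
  Take $X$ and $Y$ to be the code of $2$, take $p$ to be the
  identification obtained from negation by univalence, let $r$ be
  exclusive or, and let $b = 0$. By part \ref{disj} of proposition
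  \ref{prop:points}, we have $p_* 0 = 1$ and $p_* 1 = 0$ as points of
  $2$. By part \ref{ext}, the function
  $\lambda u.\lambda v.\,r\,(p_* u)\,(p_* v)$ is then equal to $r$.

  Writing $x_0$ for $(2,r)$, we have identified $(x_0,0)$ with
  $(x_0,1)$, and so these points are joined by a path. But
  $d(x_0,0,0) = 0$ and $d(x_0,1,0) = 1$, contradicting lemma
  \ref{lem:monodromy}.
\end{proof}

\section{The Impossibility Theorems}

We start with the cubical construction over the real interval.

\begin{theorem}
  \label{thm:op}
  If $\intv$ is a linear real interval in $\catc$, then $\catc$ has no
  univalent universe, whichever class of cofibrations is chosen. In
  particular, this applies to $[0,1]$ in the topological topos and in
  condensed sets, and to the Dedekind interval in any nondegenerate
  topos whose Dedekind reals are linearly ordered.
\end{theorem}

\begin{proof}
  Suppose there is a univalent universe, and take $A_i$ and $X_i$ from
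  lemma \ref{lem:zigzag}. The maps $X_i \to A_i$ are small by lemma
  \ref{lem:enumsmall}. By lemma \ref{lem:paste} there is a fibration
  $X \to \intv$ that restricts to $X_0$ over $A_0$. Its fibre over
  $\delta_1$ is $1$, so lifting against $\delta_1$ gives a section
  $\intv \to X$. Its fibre over $\delta_0$ is $0$, so this section
  yields a map $1 \to 0$, a contradiction.
\end{proof}

\begin{remark}
  The proof uses univalence only to extend a code along
  $A_0 \cap A_1 \to A_1$, and uses only path lifting for $\el$. It
  therefore also excludes universes of Serre or Hurewicz fibrations in
  which codes can be realigned along closed inclusions.
\end{remark}

We now turn to topological spaces themselves.

\begin{theorem}
  \label{thm:top}
  No model in topological spaces has a univalent universe.
\end{theorem}

\begin{proof}
  By lemma \ref{lem:notcont} such a model is not continuous. It is
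  therefore omniscient by lemma \ref{lem:dichotomy}, and lemma
  \ref{lem:notomni} applies.
\end{proof}

If the model is to include some very basic spaces and fibrations, then
dependent products already fail, without any universe.

\begin{theorem}
  \label{thm:nopi}
  In a model in topological spaces, the space $S$ is not a context,
  and the connected double cover of the circle is not a display map
  over a closed type.
\end{theorem}

\begin{proof}
  Suppose $S$ is a context. Applying part \ref{seq} of proposition
  \ref{prop:points} to the characteristic functions of the finite
  points of $S$ shows that $e$ is continuous. This contradicts lemma
  \ref{lem:notcont}.

  Suppose $B.F \to B$ is the double cover, with $B$ a closed type. Let
  $d(x,u,v)$ be $0$ if $u = v$ and $1$ otherwise. This function is
  continuous on the topological fibre product of the cover with
  itself. The context $B.F.F$ maps continuously to that fibre product,
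  so $d$ is a term. The two points of any fibre are joined by a path
  in $B.F$, and hence in $\Sigma_B F$. The model is omniscient by
  lemmas \ref{lem:dichotomy} and \ref{lem:notcont}, so this
  contradicts lemma \ref{lem:monodromy}.
\end{proof}

The first part covers sequential spaces and compactly generated
spaces, with any class of fibrations. The second covers
$\Delta$-generated spaces with Serre or Hurewicz fibrations.

Finally we consider quasi-topological spaces, which are locally
cartesian closed. The \emph{weak limited principle of omniscience},
$\wlpo$, is the type
\[
  \Pi_{\alpha : C}\, \Sigma_{b : 2}\,
    \bigl(\Id_2(b,0) \leftrightarrow Z(\alpha)\bigr).
\]
In univalent type theory it follows from excluded middle.

\begin{theorem}
  \label{thm:qtop}
  Suppose a model in quasi-topological spaces has a univalent universe
  $U$. Then $\wlpo$ has no term in the model, and so excluded middle
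  fails. If $U$ has real paths, then $U$ is not pointed univalent.
\end{theorem}

\begin{proof}
  By lemma \ref{lem:notomni} the model is not omniscient. The first
  component of a term of $\wlpo$ would be a continuous map $C \to 2$.
  By part \ref{disj} of proposition \ref{prop:points}, it would take
  the value $0$ exactly where $Z(\alpha)$ has a point, and so it would
  equal $E$. This proves the first claim. By lemma
  \ref{lem:dichotomy} the model is continuous, so the second claim
  follows from lemma \ref{lem:pointed}.
\end{proof}

\section{Conclusion}

\subsection{The Role of the Hypotheses}

Theorem \ref{thm:op} needs the pasting of closed sets. In presheaves
on the category of cubes $I^n$ and all continuous maps, the real
interval is representable and tiny, and the construction of
\cite{lops} gives a univalent universe. On the other hand, a linear
order on the interval is not enough for a contradiction, as simplicial
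sets show. The obstruction comes from combining linearity with a
function that changes sign infinitely often.

Theorem \ref{thm:top} needs fullness. Geometric realisation turns the
contexts of the simplicial model into spaces, but most continuous maps
between these spaces are not realisations of simplicial maps. Our
result says that no model satisfying the other conditions of
definition \ref{def:model} can have a univalent universe and also
admit every continuous section as a term.

\subsection{Towards Models in Generalised Spaces}

Our theorems do not exclude the plain univalence axiom for Hurewicz
fibrations in a category larger than topological spaces. In
particular, they do not answer the question of Orton and Pitts
\cite{opmoore} about univalent universes in Moore path models. They do
constrain any such model in quasi-topological spaces. It must be
continuous, it cannot satisfy excluded middle, and its univalence map
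cannot send the identity equivalence to the constant path.

\begin{thebibliography}{99}

\bibitem{aw}
S.~Awodey and M.~A. Warren.
Homotopy theoretic models of identity types.
\emph{Math. Proc. Cambridge Philos. Soc.}, 146, 2009.

\bibitem{vdbg}
B.~van~den Berg and R.~Garner.
Topological and simplicial models of identity types.
\emph{ACM Trans. Comput. Log.}, 13(1), 2012.

\bibitem{cchm}
C.~Cohen, T.~Coquand, S.~Huber, and A.~M\"ortberg.
Cubical type theory: a constructive interpretation of the univalence
axiom.
In \emph{TYPES 2015}, volume~69 of \emph{LIPIcs}, 2018.

\bibitem{dybjer}
P.~Dybjer.
Internal type theory.
In \emph{TYPES 1995}, volume 1158 of \emph{LNCS}, 1996.

\bibitem{fz}
H.~Fischer and A.~Zastrow.
Generalized universal covering spaces and the shape group.
\emph{Fund. Math.}, 197, 2007.

\bibitem{grilliot}
T.~J. Grilliot.
On effectively discontinuous type-2 objects.
\emph{J. Symbolic Logic}, 36, 1971.

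\bibitem{herrlich}
H.~Herrlich.
Are there convenient subcategories of Top?
\emph{Topology Appl.}, 15, 1983.

\bibitem{johnstone}
P.~T. Johnstone.
On a topological topos.
\emph{Proc. London Math. Soc. (3)}, 38, 1979.

\bibitem{kapli}
K.~Kapulkin and Y.~Li.
(Pointed) univalence in universe category models of type theory.
arXiv:2512.16697, 2025.

\bibitem{kl}
K.~Kapulkin and P.~L. Lumsdaine.
The simplicial model of univalent foundations (after Voevodsky).
\emph{J. Eur. Math. Soc.}, 23, 2021.

\bibitem{lops}
D.~R. Licata, I.~Orton, A.~M. Pitts, and B.~Spitters.
Internal universes in models of homotopy type theory.
In \emph{FSCD 2018}, volume 108 of \emph{LIPIcs}, 2018.

\bibitem{nw}
D.~Normann and G.~Waagb{\o}.
Limit spaces and transfinite types.
\emph{Arch. Math. Logic}, 41, 2002.

\bibitem{op}
I.~Orton and A.~M. Pitts.
Axioms for modelling cubical type theory in a topos.
\emph{Log. Methods Comput. Sci.}, 14(4), 2018.

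\bibitem{opmoore}
I.~Orton and A.~M. Pitts.
Models of type theory based on Moore paths.
\emph{Log. Methods Comput. Sci.}, 15(1), 2019.

\bibitem{scholze}
P.~Scholze.
Lectures on condensed mathematics.
Lecture notes on joint work with D.~Clausen, 2019.

\bibitem{shulman}
M.~Shulman.
All $(\infty,1)$-toposes have strict univalent universes.
arXiv:1904.07004, 2019.

\bibitem{spanier}
E.~Spanier.
Quasi-topologies.
\emph{Duke Math. J.}, 30, 1963.

\bibitem{spitters}
B.~Spitters.
Cubical sets and the topological topos.
arXiv:1610.05270, 2016.

\bibitem{swansep}
A.~W. Swan.
Separating path and identity types in presheaf models of univalent
type theory.
arXiv:1808.00920, 2018.

\bibitem{swandef}
A.~W. Swan.
Definable and non-definable notions of structure.
arXiv:2206.13643, 2022.

\bibitem{hottbook}
The Univalent Foundations Program.
\emph{Homotopy Type Theory: Univalent Foundations of Mathematics}.
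Institute for Advanced Study, 2013.

\end{thebibliography}

\end{document}
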